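# Cubature on Wiener space below the Tchakaloff exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cubature formula of degree $2k+1$ on $d$-dimensional Wiener space needs at least order $d^k$ paths. Since the work of Lyons and Victoir, the best upper bound for general degree has been the Tchakaloff bound $O_k(d^{2k})$. We prove that $d^{3k/2+3+o(1)}$ paths suffice, with positive weights and with the true time coordinate. For the Gaussian measure and the sphere we lower the best known exponent from $2k-1$ to $\lfloor 3k/2\rfloor$. We also reduce the degree-seven formula of Ferrucci, Herschell, Litterer and Lyons from order $d^6$ to order $d^4$ points. Finally, we show that from degree eight on, no formula can consist of paths whose complexity is bounded independently of $d$.

## 1. Introduction

For a Lipschitz path $\omega:[0,1]\to\mathbb R^d$ starting at $0$, put $\omega^0(t)=t$. For a word $w=w_1\dots w_n$ in the letters $0,\dots,d$, let
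$$S_w(\omega)=\int_{0<t_1<\dots<t_n<1}d\omega^{w_1}_{t_1}\cdots d\omega^{w_n}_{t_n},\qquad \|w\|=n+\#\{a:w_a=0\}.$$
For Brownian motion $B$ these are Stratonovich integrals. A *cubature formula of degree $m$ on Wiener space* is a finitely supported probability measure $\nu$ on paths such that
$$\mathbb E_\nu S_w=\mathbb E S_w(B)\qquad(\|w\|\le m).$$
Such a formula replaces one step of a stochastic differential equation by one ordinary differential equation for each path. Its cost is therefore governed by the size of its support. Let $N(m,d)$ be the least possible size. Let $N_{\rm Gauss}(m,d)$ be the corresponding number for positive formulas that integrate polynomials of degree at most $m$ against the standard Gaussian measure on $\mathbb R^d$.

### Previous results

Taking endpoints gives the lower bound below. The upper bound is the Tchakaloff theorem of Lyons and Victoir [12], combined with the symmetry $\omega\mapsto-\omega$:
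$$\binom{d+k}{k}\le N_{\rm Gauss}(2k+1,d)\le N(2k+1,d)\le C_k\,d^{2k}. \tag{1}$$

- Degrees three and five were constructed explicitly in [12].
- Ferrucci, Herschell, Litterer and Lyons [2] gave an explicit degree-seven formula supported on $4d^2N_{\rm Gauss}(7,d)$ Lie polynomials. With the best known Gaussian formula this is $O(d^6)$. They single out efficient high-degree formulas for higher-dimensional noise as the outstanding challenge.
- The algorithms of Hayakawa and Tanaka [4] and of Koepernik, Coxon and Foster [7] apply in arbitrary degree. Their size guarantees are of Tchakaloff type.
- For the Gaussian measure and the sphere, Kuperberg [8] proved $O_k(d^{2k-1})$ in degree $2k+1$; see also Dillon [1]. The better bounds $O(d^2)$ in degree five [8, 16] and $O(d^4)$ in degree seven [9] are known.

To my knowledge, no bound with exponent $(2-\varepsilon)k$ for large $k$ was known in either setting. I have not been able to consult [11]. By its title it concerns lower bounds on the support and degree five, and I claim nothing new on those questions.

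### New results

Throughout, $k\ge2$ is fixed. Constants $C$ depend only on $k$ unless stated otherwise.

**Theorem A.** For every $d\ge1$,
$$N(2k+1,d)\le C\,d^{3k/2+3}(\log 2d)^{2k+4}.$$
The paths can be taken piecewise polynomial, of degree at most $C$ and with at most $C\sqrt d\,(\log 2d)^2$ pieces.

As $k\to\infty$, this closes half of the gap between the exponents in (1).

**Theorem B.** For every $d\geq 1$, $N_{\rm Gauss}(2k+1,d)\le C\,d^{\lfloor 3k/2\rfloor}$. The same bound holds for positively weighted spherical $(2k+1)$-designs in $\mathbb R^d$, and for the least $n$ such that $\ell_2^d$ embeds isometrically in $\ell_{2k}^n$.

This improves the known exponent for every $k\ge4$.

**Corollary C.** There is a degree-seven cubature formula with drift, in the Lie polynomial sense used in [2], with $O(d^4)$ points.

**Proposition D.** Every cubature formula on Wiener space of degree at least eight contains a path whose range spans a subspace of dimension at least $(4d/(5\pi^4))^{1/3}-\frac12$. If $d\ge2$, the coordinates of such a formula cannot be independent and identically distributed.

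Theorem A is an existence theorem, and I do not estimate its constant. It improves the exponent in (1) for $k\ge7$, so it gives no improvement in degrees 9, 11 and 13. The optimal exponent for positive weights remains open. For signed weights it is $k$ (Section 8).

### Method

Error-correcting codes thin an $r$-step random walk to $O((dr)^k)$ paths without changing the relevant moments. Thinning by codes is due to Victoir [16] and Kuperberg [8]. It is applied to walks, with random sign flips and a numerical correction of the weights, in [7]. We also use the symmetric form of Carathéodory's theorem from [16].

The moments of the walk are wrong by order $1/r$. By Proposition D, no other choice of i.i.d. coordinates removes this error. We remove it exactly, with $r\approx\sqrt d$, by mixing boundedly many perturbations of a specially tuned walk. Each perturbation either changes a single coordinate or reweights by a polynomial of degree at most four, *whatever the value of $k$*. The proof is by duality. A separating functional would give a nonzero polynomial $Q$ with $|\nabla Q|$ much smaller than $Q$, and this is impossible.

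## 2. Three tools

A *sign* is a uniform random element of $\{\pm1\}$. Distinct signs are independent unless they are drawn from one of the following arrays.

**Lemma 1** (dual BCH codes; [8, Lemma 2.1]). For all $n,s\geq 1$ there is a set $\Omega\subset\{\pm1\}^n$ with $|\Omega|\le2(2n)^{\lfloor s/2\rfloor}$ such that any $s$ or fewer coordinates of a uniform element of $\Omega$ are independent signs.

We call $\Omega$ an *array of strength $s$*.

**Lemma 2.** Let $\omega^{(n)}$ be the Brownian-scaled, linearly interpolated $n$-step walk whose step coordinates are independent signs, or independent standard Gaussians. If $\|w\|\le2k+1$, then $\mathbb ES_w(\omega^{(n)})$ is a polynomial in $1/n$ of degree less than $k$, with constant term $\mathbb ES_w(B)$.

*Proof.* Work in the tensor algebra on $e_0,\dots,e_d$, graded by $\|\cdot\|$. The expected signature of $\omega^{(1)}$ is $\exp\sum_{j\ge1}L_j$, where $L_j$ has degree $2j$ and $L_1=e_0+\frac12\sum_{i\geq1}e_i^2$. By scaling, independence and Chen's identity, that of $\omega^{(n)}$ is $\exp\sum_j n^{1-j}L_j$. That of $B$ is $\exp L_1$ [12]. ∎

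Write $\log\cosh x=\sum_{l\ge1}c_lx^{2l}/(2l)!$. Then $c_1=1$ and $(-1)^{l-1}c_l>0$. For a finite-dimensional real vector space $\mathcal Y$, put
$$\mathcal T(\mathcal Y)=\bigoplus_{l=1}^k\operatorname{Sym}^{2l}\mathcal Y,\qquad m(y)=(c_ly^{\otimes2l})_{l\le k}.$$
Thus $\sum_jm(y_j)$ lists the even cumulants of $\sum_j\epsilon_jy_j$, where the $\epsilon_j$ are signs.

**Lemma 3.** For some $J$, the set of sums $m(y_1)+\dots+m(y_J)$ has nonempty interior in $\mathcal T(\mathcal Y)$.

*Proof.* Suppose a linear form annihilates the image of the derivative of $m$ at every point. Then it is constant, hence zero, on the image of $m$. By homogeneity, and because powers span symmetric tensors, the form is zero. So the images of the derivative at finitely many points $y_1,\dots,y_J$ span $\mathcal T(\mathcal Y)$. The sum map is a submersion at $(y_1,\dots,y_J)$. ∎

## 3. The Gaussian measure, and degree seven

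Call a nonconstant real random variable *admissible* if it has the form
$$X=\sum_{j=1}^J\epsilon_j\,a_j(\eta_{s(j)}),$$
where the $\epsilon_j$ and $\eta_s$ are signs and $a_j:\{\pm1\}\to\mathbb R$. This class is closed under independent sums and nonzero scaling.

**Lemma 4.** Some admissible variable has the standard Gaussian moments up to order $2k+1$.

*Proof.* Let $v(X)=(v_2,\dots,v_k)$ be the coefficients of $u^2,\dots,u^k$ in $\log\mathbb Ee^{\sqrt uX}$. Let $\mathcal C$ be the set of these vectors for admissible $X$. It is closed under addition, and it has interior by Lemma 3. It suffices to prove $0\in\mathcal C$, since we can then normalise the variance.

*Each $v_l$ takes both signs.* For a single sign, $v_l$ has sign $(-1)^{l-1}$.

Now consider the series $\log\mathbb Ee^{\sqrt uY}$ modulo $u^{k+1}$, where $Y$ is a linear combination of signs. They form an additive semigroup with interior in the space of polynomials of degree at most $k$ without constant term. This semigroup contains arbitrarily large balls. It therefore contains $f,g$ with
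$$f-g=u^{\lfloor l/2\rfloor}+(-1)^lu^{\lceil l/2\rceil}.$$
Let a sign $\eta$ choose between variables with series $nf$ and $ng$. The result is admissible, and its series is
$$\tfrac n2(f+g)+\log\cosh\tfrac n2(f-g)=\tfrac n2(f+g)+\tfrac{n^2}8(f-g)^2+O(u^{4\lfloor l/2\rfloor}).$$
Since $4\lfloor l/2\rfloor>l$, the coefficient of $u^l$ has sign $(-1)^l$ for large $n$.

*The convex cone generated by $\mathcal C$ is the whole space.* Otherwise some nonzero form $\sum_l\lambda_lv_l$ is nonnegative on $\mathcal C$. Replace $X$ by $tX$ and let $t\to0$. This gives $\lambda_lv_l\ge0$ on $\mathcal C$ for the least $l$ with $\lambda_l\ne0$, a contradiction.

Finally, take an interior point $x$ of $\mathcal C$ and write $-x=\sum_j\alpha_jx_j$ with $\alpha_j>0$ and $x_j\in\mathcal C$. The set $\mathcal C$ contains a ball about $nx$ with radius proportional to $n$. For large $n$ it therefore contains $-\sum_j\lfloor n\alpha_j\rfloor x_j=nx+O(1)$. It also contains $\sum_j\lfloor n\alpha_j\rfloor x_j$, so it contains $0$. ∎

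**Proof of Theorem B.** Take $d$ copies $X_i=\sum_j\epsilon_{ij}a_j(\eta_{i,s(j)})$ of this variable. Draw the $\epsilon$'s from an array of strength $2k+1$. Independently, draw the $\eta$'s from an array of strength $k$. The sample space has size $O(d^{k+\lfloor k/2\rfloor})$.

Expand a monomial of degree at most $2k+1$ in the $X_i$ and average over the $\epsilon$'s. Only terms in which each $\epsilon_{ij}$ occurs an even number of times survive. Such a term involves at most $k$ distinct pairs $(i,j)$, hence at most $k$ of the $\eta$'s. The monomial therefore has the same mean as under full independence, which is its Gaussian mean.

Radial projection turns a positive Gaussian formula into a weighted spherical design with at most twice as many points [1, §3]. The identity $\sum_j\lambda_j\langle x_j,v\rangle^{2k}=(2k-1)!!\,|v|^{2k}$, for nodes $x_j$ and weights $\lambda_j$, gives the embedding. ∎

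**Proof of Corollary C.** The main theorem of [2] gives a Lie polynomial $\mathcal L$ depending on variables $(z_i)$, $(z_{ij})$ and $z$. Suppose these three families are independent and have standard Gaussian moments up to orders 7, 3 and 2 respectively. The theorem states that $\mathbb E\exp\mathcal L$ then agrees with the expected signature of $(t,B_t)$ up to degree seven. The coefficients of $\mathcal L$ are linear combinations of:

- $z_i$ in degree one;
- $1,\ z_iz_{jj},\ z_{ij}$ in degree two;
- $z_i,\ z_{ii},\ z\,z_{ij}z_l$ in degree three;
- $1,\ z_i,\ z_iz_{jj}$ in higher degrees.

Let $(g,a,b,c)$ be standard Gaussian in $\mathbb R^{4d}$ and let $z$ be a sign. Put $z_i=g_i$, $z_{ii}=c_i$, and $z_{ij}=a_ib_j$ for $i\ne j$. The family $(z_{ij})$ is centrally symmetric with identity covariance, so the hypotheses hold.

For fixed $z$, the degree-$n$ part of $\mathcal L$ is a polynomial of degree at most $n$ in $(g,a,b,c)$. The same is then true of $\exp\mathcal L$. We may therefore replace $(g,a,b,c)$ by a degree-seven Gaussian formula. This gives $2N_{\rm Gauss}(7,4d)=O(d^4)$ points. ∎

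## 4. Expected signatures as polynomials in cumulants

We now begin the proof of Theorem A.

A *chamber kernel* is a function on $[0,1]^p$, defined almost everywhere, that is a polynomial on each region $t_{\sigma(1)}<\dots<t_{\sigma(p)}$. Multiplying by a polynomial or integrating out a variable gives another chamber kernel.

A *type* is a tuple $\mathbf n=(n_1,\dots,n_k)$ of nonnegative integers with $|\mathbf n|:=\sum_l ln_l\le k$. A kernel $f$ of type $\mathbf n$ is a chamber kernel whose variables are divided into blocks, $n_l$ of which have size $2l$.

To *fill* a block is to multiply by a bounded symmetric function of its variables and integrate them out. For $\kappa=(\kappa_1,\dots,\kappa_k)$, let $f(\kappa)$ be the number obtained by filling every block of size $2l$ with $\kappa_l$.

### White noise

Let $\Pi_q$ be the kernel of the orthogonal projection onto step functions of mesh $1/q$. It is a symmetric probability density on $[0,1]^2$ with uniform marginals, supported in $|s-t|\le1/q$.

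Fill $j$ two-element blocks of $f$ with $\Pi_{q_1},\dots,\Pi_{q_j}$, and fill the others with fixed bounded functions. We may symmetrise $f$ in each of the $j$ pairs. It then extends continuously to the points where the two variables of each pair coincide and there are no other coincidences. By dominated convergence, the value has a limit as $q_1,\dots,q_j\to\infty$ independently.

We call this limit *filling with $\delta$*. It amounts to integrating the symmetrised kernel along the $j$ diagonals. It leaves a chamber kernel in the other variables, of degree at most $\deg f+j$. We extend filling multilinearly to expressions $\Xi+c\delta$ with $\Xi$ bounded. Since the limit is joint, we have:

> **(W)** If one or more blocks are filled with $\Pi_q-\delta$, and the other fillings are fixed, the value tends to $0$ as $q\to\infty$.

### The space $\mathcal P$

Let $\mathcal P_{\mathbf n}$ be the space of kernels of type $\mathbf n$ and degree at most $k-|\mathbf n|$ that are invariant under permutations within blocks and under permutations of blocks of equal size. Put $\mathcal P=\bigoplus_{\mathbf n}\mathcal P_{\mathbf n}$. This space is finite-dimensional and **does not depend on $d$**. For $P\in\mathcal P$ write $P(\kappa)=\sum_{\mathbf n}P_{\mathbf n}(\kappa)$.

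A *noise* is a random element $U$ of a finite-dimensional subspace of $L^\infty[0,1]$ that has all moments and the same law as $-U$. Let $\kappa(U)$ list its cumulant functions of orders $2,4,\dots,2k$. Put $\boldsymbol\delta=(\delta,0,\dots,0)$.

**Lemma 5.** Let $F$ be a linear combination of the $S_w$ with $\|w\|\le2k+1$. There is $P\in\mathcal P$ with $P(0)=\mathbb EF(B)$ such that
$$\mathbb EF(\omega)=P(\kappa(U)-\boldsymbol\delta)$$
whenever $\dot\omega^1,\dots,\dot\omega^d$ are independent copies of a noise $U$.

*Proof.* Suppose $w$ has $z$ zeros and nonzero letters $i_1,\dots,i_p$. Integrating out the zeros gives
$$S_w(\omega)=\int f_w(t)\prod_{a=1}^p\dot\omega^{i_a}(t_a)\,dt,$$
where $f_w$ is a chamber kernel of degree at most $z$. If $p$ is odd, the mean is zero. Otherwise $z\le k-p/2$. The moment–cumulant formula then writes the mean as a sum of terms $f_w(\kappa(U))$. There is one term for each partition of the $p$ positions into even blocks on which the letter is constant.

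Substitute $\kappa_1=\delta+(\kappa_1-\delta)$ and expand. Each filling with $\delta$ lowers $|\mathbf n|$ by one and raises the degree by at most one. Symmetrising the resulting kernels gives $P\in\mathcal P$.

Finally, take $U$ Gaussian with covariance $\Pi_q$ and let $q\to\infty$. Lemma 2 and (W) give $P(0)=\mathbb EF(B)$. ∎

## 5. A tuned discretisation of white noise

We need an $r$-step approximation in which *every* block filled with the covariance error gains a factor $1/r$. The ordinary walk does not have this property. We obtain it by changing the shape of one step.

For a perfect matching $\pi$ of $\{1,\dots,2j\}$, put
$$I_\pi(\Xi)=\int_{t_1<\dots<t_{2j}}\ \prod_{\{a,b\}\in\pi}\Xi(t_a,t_b)\,dt.$$

**Lemma 6.** There are step functions $u_1,\dots,u_A$ on $[0,1]$ such that $K=\sum_au_a\otimes u_a$ satisfies $I_\pi(K-\delta)=0$ for every perfect matching $\pi$ with between $1$ and $k$ pairs.

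*Proof.* Let $\mathcal A$ be the free associative real algebra on $x_1,\dots,x_k$, modulo words longer than $2k$. Let $x_\pi$ be the sum of all words $x_{i_1}\cdots x_{i_{2j}}$ with $i_a=i_b$ whenever $\{a,b\}\in\pi$. The $x_\pi$ are linearly independent, because there are enough letters to give each pair its own. Put
$$\Psi(\Xi)=1+\sum_\pi I_\pi(\Xi)\,x_\pi.$$
Let $V_n$ be the space of symmetric kernels, not necessarily positive, that are constant on the squares of the grid of mesh $1/n$. Let $G=\bigcup_n\Psi(V_n)$.

*Step 1: $G$ is a group.* Let $b$ be a real symmetric $n\times n$ matrix. There are centred, jointly Gaussian, complex random variables $z_{ia}$ with
$$\mathbb E\,z_{ia}z_{i'a'}=\mathbf 1_{i=i'}\,b_{aa'}\qquad\text{(no conjugation)}.$$
Indeed, write $b$ as a difference of positive matrices and use independent real and imaginary parts. Call the tuple of elements $Z_a=\sum_iz_{ia}x_i$ a *system* with matrix $b$. If $b$ lists the values of $\Xi/n^2$ for some $\Xi\in V_n$, Wick's formula gives
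$$\Psi(\Xi)=\mathbb E\,[e^{Z_1}\cdots e^{Z_n}].$$
Taking independent systems shows that $G$ is closed under multiplication. The product corresponds to the block sum of the matrices.

The Baker–Campbell–Hausdorff formula writes $e^{Z_1}\cdots e^{Z_n}$ as $\exp\ell(Z)$ for a real Lie polynomial $\ell$. Conversely, Chow's theorem [3, Chapter 7] writes any $\exp\ell(Z)$ in $\mathcal A$ as a product of exponentials of fixed real linear combinations of the $Z_a$. These combinations again form a system. Hence
$$G=\{\mathbb E\exp\ell(Z):\ Z\text{ a system},\ \ell\text{ a real Lie polynomial}\}.$$

Let $g=\mathbb E\exp\ell(Z)=1+D+\cdots$, where $D$ is homogeneous of degree $2j$ and the dots denote terms of higher degree. Choose $\zeta\in\mathbb C$ with $\zeta^{2j}+\bar\zeta^{2j}=-1$. Take independent copies $Z',Z''$ of $Z$, and define $X,Y$ by
$$X+iY=\zeta Z',\qquad X-iY=\bar\zeta Z''.$$
The covariance blocks of $(X,Y)$ are $\pm\frac12\operatorname{Re}(\zeta^2)b$ and $\frac12\operatorname{Im}(\zeta^2)b$. They are real, so $(X,Y)$ is a system. Also, $\ell(X+iY)+\ell(X-iY)$ is a real Lie polynomial in $(X,Y)$. Therefore
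$$g':=\mathbb E\exp\big(\ell(\zeta Z')+\ell(\bar\zeta Z'')\big)\in G.$$

The Poincaré–Birkhoff–Witt symmetrisation map, used also in [2, 12], identifies the symmetric algebra of the free Lie algebra with the free associative algebra as graded vector spaces. It thus gives $\mathcal A\otimes\mathbb C$ a graded commutative product $\odot$ with unit $1$, such that $\exp(L+L')=\exp L\odot\exp L'$ for Lie elements $L,L'$. By independence,
$$g'=(1+\zeta^{2j}D+\cdots)\odot(1+\bar\zeta^{2j}D+\cdots)=1-D+\cdots.$$
So $gg'-1$ starts in degree greater than $2j$. Repeating this at most $k$ times produces an inverse of $g$ in $G$.

*Step 2: a regular solution of $\Psi=1$.* The paths $t\mapsto\Psi(t\Xi)$ show that $G$ is path-connected. A path-connected subgroup of a Lie group is a connected Lie subgroup [17]. A connected Lie subgroup of a simply connected nilpotent Lie group is closed [6, Chapter I]. So $G$ is a closed submanifold of the nilpotent group of elements of $\mathcal A$ with constant term $1$.

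By Sard's theorem, one of the countably many maps $\Psi:V_n\to G$ is a submersion at some point. Take the block sum with a fixed matrix representing the inverse of its value there. For a larger $n$, this gives $\Xi_0\in V_n$ with $\Psi(\Xi_0)=1$ at which $\Psi:V_n\to G$ is a submersion.

*Step 3: positivity.* Fix $T$ greater than the operator norm of $\Xi_0$ on $L^2[0,1]$. For $q$ a multiple of $n$, define
$$\Psi_q(\Xi)=\Psi\big(\Xi+T(\Pi_q-\delta)\big),\qquad\Xi\in V_n.$$
This is the limit of $\Psi(\Xi+T(\Pi_q-\Pi_{q'}))\in G$ as $q'\to\infty$, so it lies in $G$.

The maps $\Psi_q$ are polynomials of degree at most $k$. By (W) they converge pointwise to $\Psi$, hence locally in $C^1$. By the implicit function theorem, for large $q$ there is $\Xi\in V_n$ near $\Xi_0$, of operator norm less than $T$, with $\Psi_q(\Xi)=1$.

The step kernel $K=\Pi_q+\Xi/T$ is positive semidefinite, because $\Xi=\Pi_q\Xi\Pi_q$ as operators. So it has the form $\sum_au_a\otimes u_a$. We have $\Psi(T(K-\delta))=1$, and each $I_\pi$ is homogeneous. ∎

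Fix these functions and extend them by zero outside $[0,1]$. For an integer $r\ge1$, define
$$U^{(r)}(t)=\sqrt r\sum_{c=0}^{r-1}\sum_{a=1}^A\epsilon_{ca}\,u_a(rt-c),\qquad\Delta=\kappa(U^{(r)})-\boldsymbol\delta.$$
Put $h_1=r^{-1}$, $h_l=r^{1-l}$ for $l\ge2$, and $h^{\mathbf n}=\prod_lh_l^{n_l}$.

**Lemma 7.** For every kernel $f$ of type $\mathbf n$, of any degree, $|f(\Delta)|\le C_f\,h^{\mathbf n}$ with $C_f$ independent of $r$.

*Proof.* Put $\Gamma_1=K-\delta$, and $\Gamma_l=c_l\sum_au_a^{\otimes2l}$ for $l\ge2$. Then
$$\Delta_l(t_1,\dots,t_{2l})=r^l\sum_{c=0}^{r-1}\Gamma_l(rt_1-c,\dots,rt_{2l}-c).$$
For the $\delta$ term, this follows from the identity $\Pi_{rq}(s,t)=r\sum_c\Pi_q(rs-c,rt-c)$.

We may assume that $f$ is a monomial times the indicator of one chamber. Expanding the sums assigns each block to a cell $[c/r,(c+1)/r]$. Call the set of blocks assigned to one cell a *cluster*. There are boundedly many partitions of the blocks into clusters, and at most $r$ choices of cell for each cluster.

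Fix an assignment and substitute $t=c/r+\tau/r$ in each cell. The chamber indicator either vanishes or becomes a product of chamber indicators, one for each cluster. The monomial becomes a sum of boundedly many monomials in the variables $\tau/r$, with bounded coefficients. Each resulting integral factors over the clusters.

Consider a cluster with blocks of sizes $2l_1,\dots,2l_b$ that carries a monomial of degree $s$. It contributes $r^{-s-\sum l_a}I$, where $I$ does not depend on $r$ or on the cell. If $s=0$ and all $l_a=1$, then $I$ is one of the numbers $I_\pi(K-\delta)$, so it is zero. Otherwise $s+\#\{a:l_a\ge2\}\ge1$, and therefore
$$r\cdot r^{-s-\sum_al_a}\le\prod_ah_{l_a}.$$
The extra factor $r$ accounts for the choice of cell. Multiplying over the clusters proves the lemma. ∎

## 6. A family of noises with adjustable cumulants

Choose a space $\mathcal Y$, consisting of all polynomials on $[0,1]$ below some degree, such that the restriction map
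$$P\longmapsto P|_{\mathcal T},\qquad\mathcal T:=\mathcal T(\mathcal Y),\tag{2}$$
is injective on $\mathcal P$.

Such a space exists. Suppose $P$ vanishes on all tuples of symmetric polynomials. Scaling the components separates the types. Polarisation and the symmetries of $P_{\mathbf n}$ then show that each $P_{\mathbf n}$ is orthogonal to all polynomials, so $P=0$. As $\mathcal P$ is finite-dimensional, a finite degree suffices.

Let $\Lambda\in\operatorname{Sym}^2\mathcal Y$ be the kernel of the orthogonal projection onto $\mathcal Y$.

**Lemma 8.** There are an integer $J$, a closed ball $\mathcal B\subset\mathcal T$ of positive radius, and a basis $\beta$ of $\mathcal Y$ with the following property. For all $r\ge1$ and $\theta\in\mathcal B$ there are $y_1,\dots,y_J\in\mathcal Y$ with
$$\sum_jm(y_j)=(\Lambda+\theta_1/r,\ \theta_2,\dots,\theta_k),$$
and every element of $\beta$ occurs at least $2k$ times among the $y_j$.

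*Proof.* Take a list of vectors whose sum of $m$-values is an interior point as in Lemma 3. Append $2k$ copies of each element of a basis. Scale all these vectors by a small factor, so that $\Lambda-\sum_jy_j^{\otimes2}$ is positive definite on $\mathcal Y$. Write this difference as a sum of tensor squares, and append those vectors as well.

Varying only the first group of vectors now covers a ball about a point $(\Lambda,\theta_2^*,\dots,\theta_k^*)$. Let $\mathcal B$ be the ball of the same radius about $(0,\theta_2^*,\dots,\theta_k^*)$. ∎

Let $R=I-\Lambda$. On functions of several variables, $R$ acts in each variable. It preserves chamber kernels. Since $R\Pi_q-\Pi_q\to-\Lambda$ uniformly, we set $R\delta=\delta-\Lambda$. With this convention, self-adjointness of $R$ gives $f(R\Delta)=(Rf)(\Delta)$.

For $\theta\in\mathcal B$, take the $y_j$ from Lemma 8. Using new signs $\epsilon'_{jc}$, define
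$$U_\theta=RU^{(r)}+\sum_{j=1}^J\xi_jy_j,\qquad\xi_j=r^{-1/2}\sum_{c=1}^r\epsilon'_{jc}.$$
This noise is linear in $(A+J)r$ signs. Cumulants add over independent summands, so
$$\kappa(U_\theta)-\boldsymbol\delta=R\Delta+H\theta,\qquad H\theta:=(h_l\theta_l)_{l\le k}.\tag{3}$$

Fix Euclidean norms on $\mathcal T$, on $\mathcal P$, and on the polynomials of degree at most $k$ on $\mathcal T$.

**Lemma 9.** Let $P\in\mathcal P$ satisfy $P(0)=0$, and put $Q(\theta)=P(R\Delta+H\theta)$. Then
$$\sup_{\mathcal B}|Q|\le C\sup_{\mathcal B}|\nabla Q|,$$
with $C$ independent of $r$ and $P$. If $\nabla Q=0$ on $\mathcal B$, then $P=0$.

*Proof.* Put $p=\sum_{\mathbf n}h^{\mathbf n}P_{\mathbf n}$, so that $Q(\theta)=p(\theta+H^{-1}R\Delta)$. Let $p^{(j)}$ be the part of $p$ with exactly $j$ blocks. Then $p^{(0)}=0$. Let $Q^{(j)}$ be the homogeneous part of $Q$ of degree $j$.

Expand $Q$ multilinearly, using bases of the $\mathcal P_{\mathbf n}$ and of the summands of $\mathcal T$. Fill some blocks of a basis kernel with basis elements of $\mathcal T$, and apply $R$ to the remaining variables. This produces one of finitely many chamber kernels. By Lemma 7, filling its blocks with $H^{-1}\Delta$ gives a number bounded independently of $r$. Hence
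$$\big\|Q^{(j)}-p^{(j)}|_{\mathcal T}\big\|\le C\sum_{j'>j}\|p^{(j')}\|\qquad(0\le j\le k).$$
In particular $\sup_{\mathcal B}|Q|\le C\|p\|$. Injectivity of (2) and downward induction on $j\ge1$ give
$$\|p\|\le C\sum_{j\ge1}\|Q^{(j)}\|\le C\sup_{\mathcal B}|\nabla Q|.$$
The last step uses the equivalence of norms on polynomials of degree at most $k$ modulo constants. ∎

## 7. Proof of Theorem A

Fix $d$. The integer $r$ will be chosen below. Let $\mu_\theta$ be the law of the path whose coordinate velocities are independent copies of $U_\theta$. We regard this path as a function of $(A+J)dr$ signs.

### Perturbations

Let $l\le k$. For each multiset of $2l$ elements of $\beta$, choose distinct indices $j_1,\dots,j_{2l}$ such that the $y_{j_a}$ form that multiset. Put
$$\phi=\prod_{a=1}^{2l}\xi_{j_a},\qquad\psi=\prod_{a=1}^{2l}\operatorname{sgn}\xi_{j_a},$$
with $\operatorname{sgn}0=0$. Both functions have mean zero and are unchanged when all signs are reversed. Write $\phi_i$ and $\psi_i$ for their copies in coordinate $i$. We use two kinds of measures.

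**Type I, for $l\le2$ only.** The polynomial $\Phi=\sum_i\phi_i$ has degree at most four in the signs, and $\|\Phi\|_2=\sqrt d$. Bonami's inequality [14, Theorem 9.21] gives $\|\Phi\|_p\le(p-1)^2\sqrt d$ for $p\ge2$.

Take an array $\Omega$ of strength $2k+5$, with $|\Omega|\le C(dr)^{k+2}$. Multiply all its elements coordinatewise by one random sign vector. This preserves the strength and makes each element uniformly distributed. With $p=2+\log|\Omega|$,
$$\mathbb E\max_\Omega|\Phi|\le|\Omega|^{1/p}\|\Phi\|_p\le M:=C\sqrt d\,(\log 2dr)^2.$$
Fix a sign vector for which $\max_\Omega|\Phi|\le M$.

Give the paths indexed by $\Omega$ the weights $(1\pm\Phi/M)/|\Omega|$. This is a probability measure with at most $C(dr)^{k+2}$ atoms. For $\|w\|\le2k+1$, the product $\Phi S_w$ has degree at most $2k+5$ in the signs. So this measure gives $S_w$ the same integral as $(1\pm\Phi/M)\mu_\theta$.

**Type II, for all $l\le k$.** These are the probability measures
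$$\Big(1\pm\frac1d\sum_i\psi_i\Big)\mu_\theta.$$
Such a measure picks a uniform coordinate $i$ and tilts its law by $1\pm\psi_i$. It is therefore a finite convex combination of measures $\nu_u$, under which a uniformly chosen coordinate has a deterministic velocity $u$ and the others are independent copies of $U_\theta$. An array of strength $2k+1$ replaces each $\nu_u$ by a measure with at most $Cd(dr)^k$ atoms and the same integrals of the $S_w$.

For a measure $\nu$, write $s(\nu)=(\mathbb E_\nu S_w)_{\|w\|\le2k+1}$. Let $s_B$ be the corresponding vector for Brownian motion.

**Claim.** There is $\varepsilon>0$, depending only on $k$, such that if
$$M/r+d/r^2\le\varepsilon,\tag{4}$$
then $s_B$ is a convex combination of vectors $s(\nu)$ with $\nu$ of type I or II and $\theta\in\mathcal B$.

*Proof.* Suppose not. Separate $0$ from the convex hull of the vectors $s(\nu)-s_B$, working inside their linear span. After subtracting a constant, we obtain a linear combination $F$ of the $S_w$ such that
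$$\mathbb EF(B)=0,\qquad\mathbb E_\nu F\ge0\ \text{ for all these }\nu,\qquad\mathbb E_\nu F>0\ \text{ for at least one.}\tag{5}$$
Let $P$ be given by Lemma 5, so that $P(0)=0$. By (3),
$$\mathbb E_{\mu_\theta}F=P(R\Delta+H\theta)=:Q(\theta).$$

Fix $\theta\in\mathcal B$, and write $\partial_\tau P$ for the derivative of $P$ at $R\Delta+H\theta$ in the direction $\tau$. Let $\chi$ be one of the functions $\phi$ or $\psi$. For small $t$, tilting the signs by $1+t\chi$ gives another noise. Apply Lemma 5 to it and differentiate at $t=0$. This gives
$$\mathbb E_{\mu_\theta}\Big[F\sum_i\chi_i\Big]=\partial_{\tau(\chi)}P,$$
where $\tau(\chi)$ is the derivative of the cumulants. It is determined by the following identity, read up to degree $2k$ in $v\in L^2[0,1]$:
$$\sum_{l'}\frac{\langle\tau_{l'}(\chi),v^{\otimes2l'}\rangle}{(2l')!}=\frac{\mathbb E[\chi e^{\langle U_\theta,v\rangle}]}{\mathbb E e^{\langle U_\theta,v\rangle}}=\prod_{a=1}^{2l}\rho_\chi(\langle y_{j_a},v\rangle).$$
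The second equality uses independence, and
$$\rho_\phi(x)=\sqrt r\tanh(x/\sqrt r),\qquad\rho_\psi(x)=\frac{\mathbb E[\operatorname{sgn}(\xi_1)e^{x\xi_1}]}{\mathbb Ee^{x\xi_1}}.$$

Both series are odd. The linear coefficient of $\rho_\phi$ is $1$, and its higher coefficients are $O(1/r)$. The linear coefficient of $\rho_\psi$ is $\mathbb E|\xi_1|$. This is at least $3^{-1/2}$ by Hölder's inequality, since $\mathbb E\xi_1^2=1$ and $\mathbb E\xi_1^4\le3$. Each coefficient of $\rho_\psi$ is bounded independently of $r$.

It follows that $\tau(\chi)\in\mathcal T$, with these properties:

- Its components of index $l'<l$ vanish.
- Its component of index $l$ is the symmetric product of the $y_{j_a}$, times a scalar bounded away from zero. As the multiset varies, these products form a fixed basis of $\operatorname{Sym}^{2l}\mathcal Y$.
- Its components of index $l'>l$ are $O(1)$ for $\psi$ and $O(1/r)$ for $\phi$.

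The means of $F$ under measures of types I and II are, respectively,
$$Q(\theta)\pm M^{-1}\partial_{\tau(\phi)}P\qquad\text{and}\qquad Q(\theta)\pm d^{-1}\partial_{\tau(\psi)}P.\tag{6}$$
By (5), they are all nonnegative.

Let $g_l$ be the norm of the linear form $\tau\mapsto\partial_\tau P$ on the summand $\operatorname{Sym}^{2l}\mathcal Y$. The type II inequalities give
$$g_l\le C\Big(d\,Q(\theta)+\sum_{l'>l}g_{l'}\Big).$$
By downward induction, $g_l\le Cd\,Q(\theta)$ for every $l$. For $l=1,2$, the type I inequalities then give
$$g_l\le C\Big(M\,Q(\theta)+\frac1r\sum_{l'>l}g_{l'}\Big)\le C\Big(M+\frac dr\Big)Q(\theta).$$
Now $h_1=h_2=1/r$, and $h_l\le1/r^2$ for $l\ge3$. Hence, throughout $\mathcal B$,
$$|\nabla Q(\theta)|\le C\sum_lh_lg_l\le C\Big(\frac Mr+\frac d{r^2}\Big)Q(\theta)\le C\varepsilon\,Q(\theta).$$
If $\varepsilon$ is small enough, Lemma 9 forces $\nabla Q=0$ on $\mathcal B$, and so $P=0$. Then all the means (6) vanish. This contradicts (5) and proves the claim. ∎

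### Counting the paths

Take $r=\lceil C_0\sqrt d\,(\log 2d)^2\rceil$. For large $C_0$, the left side of (4) is at most $C(\log C_0)^2/C_0$, uniformly in $d\ge1$. So (4) holds for a constant $C_0$ depending only on $k$.

By the claim, $s_B$ is a convex combination of the vectors of type I measures and of the measures $\nu_u$. All these vectors are invariant under permutations of the letters $1,\dots,d$. The invariant vectors form a space whose dimension is the number of orbits of words with $\|w\|\le2k+1$. That number is bounded in terms of $k$ alone.

By Carathéodory's theorem, at most $C$ of these measures are needed. After thinning, each has at most $C(dr)^{k+2}$ atoms. Their mixture is a cubature formula of degree $2k+1$ with at most
$$C(dr)^{k+2}\le C\,d^{3k/2+3}(\log 2d)^{2k+4}$$
paths. Every coordinate velocity is an element of $\mathcal Y$ plus a step function on a common grid with at most $Cr$ intervals. This proves Theorem A. ∎

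## 8. Complements

**Proof of Proposition D.** Consider
$$F(\omega)=\iint_{[0,1]^2}\Big(\frac1d\langle\omega_s,\omega_t\rangle-s\wedge t\Big)^2ds\,dt.$$
By the shuffle identity, $F$ is a linear combination of the $S_w$ with $\|w\|\le8$. The same combination represents $F(B)$. Since $\operatorname{Var}(B^1_sB^1_t)=st+(s\wedge t)^2$, we have $\mathbb EF(B)=5/(12d)$. The weights are positive, so some path $\omega$ of the formula has $F(\omega)\le5/(12d)$.

Suppose its range spans a space of dimension $n$. Then the kernel $\langle\omega_s,\omega_t\rangle$ has rank at most $n$. The kernel $s\wedge t$ has eigenvalues $(\pi(j-\frac12))^{-2}$, $j\geq1$. The Eckart–Young theorem gives
$$F(\omega)\ge\sum_{j>n}\big(\pi(j-\tfrac12)\big)^{-4}\ge\frac1{3\pi^4(n+\frac12)^3}.$$
This proves the first assertion.

For the second, use the functional
$$\iint(\omega^1_s\omega^1_t-s\wedge t)(\omega^2_s\omega^2_t-s\wedge t)\,ds\,dt.$$
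It has degree eight and Brownian mean zero. For i.i.d. coordinates its mean is $\iint(\mathbb E\omega^1_s\omega^1_t-s\wedge t)^2\,ds\,dt$. This is positive for a finitely supported law, because $s\wedge t$ has infinite rank. ∎

So the number of pieces in Theorem A cannot be reduced below order $d^{1/3}$. The last argument uses only that the covariance has finite rank. It therefore also shows that Gaussian schemes of Ninomiya–Ninomiya type [13] with positive time steps cannot reach degree eight when $d\ge2$, however many stages they have.

**Signed weights.** If negative weights are allowed, standard extrapolation attains the lower bound; compare [1, 5] for finite-dimensional measures. Let $n_j=L^j$ for $1\le j\le k$, where $L\ge2$ is an integer. Thin the $n_j$-step sign walk by Lemma 1, and give it total weight
$$a_j=\prod_{i\ne j}\frac{n_j}{n_j-n_i}.$$
By Lemma 2 and Lagrange interpolation, the result is exact in degree $2k+1$. It has $O_{k,L}(d^k)$ paths, and $\sum_j|a_j|\to1$ as $L\to\infty$. The lower bound in (1) also holds for signed formulas [1]. Any proof that the exponent of $N(2k+1,d)$ exceeds $k$ must therefore use positivity, which is also the property required for recombination [10].

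## References

1. T. Dillon, *Fixed-strength spherical designs*, arXiv:2502.06002.
2. E. Ferrucci, T. Herschell, C. Litterer, T. Lyons, *High-degree cubature on Wiener space through unshuffle expansions*, arXiv:2411.13707.
3. P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
4. S. Hayakawa, K. Tanaka, *Monte Carlo construction of cubature on Wiener space*, arXiv:2008.08219.
5. A. Hinrichs, E. Novak, *Cubature formulas for symmetric measures in higher dimensions with few points*, Math. Comp. 76 (2007), 1357–1372.
6. A. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
7. P. Koepernik, T. Coxon, J. Foster, *ARCANE: Scalable high-degree cubature formulae for simulating SDEs without Monte Carlo error*, arXiv:2602.17151.
8. G. Kuperberg, *Numerical cubature using error-correcting codes*, SIAM J. Numer. Anal. 44 (2006), 897–907.
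9. G. Kuperberg, *Numerical cubature from Archimedes' hat-box theorem*, SIAM J. Numer. Anal. 44 (2006), 908–935.
10. C. Litterer, T. Lyons, *High order recombination and an application to cubature on Wiener space*, Ann. Appl. Probab. 22 (2012), 1301–1327.
11. *Lower bounds for the support of cubature measures on Wiener space and optimal degree-five constructions*, as cited in Y. Ma, S. Ninomiya, arXiv:2611.15564.
12. T. Lyons, N. Victoir, *Cubature on Wiener space*, Proc. R. Soc. Lond. A 460 (2004), 169–198.
13. M. Ninomiya, S. Ninomiya, *A new weak approximation scheme of stochastic differential equations and the Runge–Kutta method*, arXiv:0709.2434.
14. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
15. C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993 (background for the algebra in Lemma 6).
16. N. Victoir, *Asymmetric cubature formulae with few points in high dimension for symmetric measures*, SIAM J. Numer. Anal. 42 (2004), 209–227.
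17. H. Yamabe, *On an arcwise connected subgroup of a Lie group*, Osaka Math. J. 2 (1950), 13–14.
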